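# Coboundaries on hyperbolic sets. The smooth Livšic problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1986, de la Llave, Marco and Moriyón proved that a continuous solution $u$ of the equation $u\circ f-u=\varphi$ over a transitive Anosov diffeomorphism $f$ is $C^\infty$ when $f$ and $\varphi$ are. Nicol and Török (2007) proved the corresponding statement, in the sense of Whitney, for basic sets on surfaces. We show that the statement is false for basic sets in every dimension $\ge 4$, and that it can fail for a hyperbolic attractor. We prove that it is nevertheless true, in every dimension, for an open and dense set of diffeomorphisms. The proof rests on a version of Journé's lemma for hyperbolic sets that requires neither conformality nor bunching.

## 1. Introduction

In 1971, A. N. Livšic found the obstructions to solving the *cohomological equation*
$$u\circ f-u=\varphi \tag{1.1}$$
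over a hyperbolic system [Li]. Let $f$ be a $C^\infty$ diffeomorphism of a compact manifold $M$. Let $\Lambda$ be a *basic set*, i.e., a compact, locally maximal hyperbolic set on which $f$ is topologically transitive. If $\varphi$ is Hölder continuous and has zero sum over every periodic orbit in $\Lambda$, then (1.1) has a continuous solution on $\Lambda$, unique up to a constant [KH, §19.2].

When $\Lambda=M$ and $\varphi\in C^\infty(M)$, the solution is $C^\infty$, by a theorem of de la Llave, Marco and Moriyón [LMM]. It is easy to see that $u$ is smooth along the stable and unstable manifolds. The difficulty is to deduce that $u$ is smooth, and Journé's lemma [J] does this for any pair of transverse continuous foliations with uniformly smooth leaves.

A general basic set is not a manifold. We call a function on $\Lambda$ *smooth* if it is the restriction of an element of $C^\infty(M)$.

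**Problem.** *Let $\varphi\in C^\infty(M)$. Is every continuous solution of (1.1) on a basic set smooth?*

De la Llave [Ll] obtained regularity in the sense of Whitney on sets of positive measure that arise in nonuniformly hyperbolic systems. The closest result to ours is due to Nicol and Török [NT]. They extended Journé's lemma to Cantor sets that satisfy a geometric regularity condition, and deduced a positive answer when $\dim M=2$. (See [FL] for the role of Whitney regularity in the rigidity of Axiom A flows and open billiards.) To our knowledge, the problem has remained open in higher dimensions.

The answer is negative. The following theorem is proved in Section 2.

**Theorem 1.1.** (1) *Let $\dim M=d_u+d_s$, where $d_u,d_s\ge2$, and let $0<\alpha\le 1$. Then there are a $C^\infty$ diffeomorphism $f$ of $M$, a basic set $\Lambda$ of unstable dimension $d_u$, and $\varphi\in C^\infty(M)$, such that (1.1) has a continuous solution on $\Lambda$ with no $C^{1,\alpha}$ extension.*

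(2) *There are a transitive hyperbolic attractor $\Lambda$ in a compact $6$-manifold and a $C^\infty$ function $\varphi$, such that (1.1) has a continuous solution on $\Lambda$ that is not smooth.*

Our second result, proved in Section 5, shows that such examples are exceptional.

**Theorem 1.2.** *Let $\Lambda$ be a basic set of $f$, and let $\mathcal U\subset\operatorname{Diff}^\infty(M)$ be an open neighbourhood of $f$ on which $\Lambda$ has a continuation $\Lambda_g$. Then there is an open and dense set of $g\in\mathcal U$ such that, for all $\varphi\in C^\infty(M)$, every continuous solution of $u\circ g-u=\varphi$ on $\Lambda_g$ is smooth.*

Theorem 1.2 comes from a geometric condition on $\Lambda$. Let $W^u_z$, $W^s_z$ denote the local unstable and stable manifolds of $z\in\Lambda$, of a fixed small size. Their intersections with $\Lambda$ are the unstable and stable *slices*.

**Definition 1.3.** Let $K\ge1$. A closed subset $S$ of a manifold $W$ is *$K$-thick* if every $C^K$ function that is defined on an open subset of $W$, and vanishes at the points of $S$ there, has zero differential at these points. We say that $\Lambda$ is *thick* if, for some $K$, all its stable and unstable slices are $K$-thick in the corresponding local manifolds.

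Thus $S$ is $K$-thick when no nonempty open part of $S$ lies in a $C^K$ hypersurface. Equivalently, the Zariski paratangent bundle $\mathcal T^K(S)_1$ of [BMP, §2] has full fibres.

We say that $u:\Lambda\to\mathbb R$ is *smooth along slices* if, for each $k$, its restrictions to the slices extend to the local stable and unstable manifolds with uniformly bounded $C^k$ norms.

**Theorem 1.4.** *On a thick basic set, every function that is smooth along slices is smooth.*

**Corollary 1.5.** *On a thick basic set, every continuous solution of (1.1) with $\varphi\in C^\infty(M)$ is smooth.*

These are proved in Section 4. A manifold is thick in itself, and so is a perfect subset of a curve. Corollary 1.5 therefore contains the $C^\infty$ statements for transitive Anosov diffeomorphisms and for basic sets on surfaces.

Like Journé, we approximate $u$ by polynomials on a shrinking sequence of nearly rectangular sets. His argument uses well-conditioned interpolation grids at every scale. These need not exist here, because a slice of a nonconformal basic set can collapse onto a line under magnification, even if it is thick. We work instead in Shilnikov's cross coordinates [Shi] on long orbit segments, and replace interpolation by a lemma of linear algebra whose constants do not depend on the sets involved (Lemma 4.1).

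Thickness enters through an inequality of Landau–Kolmogorov type (Proposition 3.2). The use of such inequalities to pass from approximation to extension is familiar from [PP], [BoM].

We do not decide the problem for non-thick basic sets in dimension three; see Final Remarks 5.2.

## 2. Two counterexamples

In both examples, $\Lambda$ is the image of an auxiliary hyperbolic set under a smooth map that fails to be an immersion at one fixed point. The solution $u$ is smooth on the auxiliary set and is invariant near that point. The later sections do not depend on this one.

*Proof of Theorem 1.1 (1).* First suppose that $d_u=d_s=2$. Choose $a,b$ with $100\le a<b<a^{1+\alpha}$. In $\mathbb R^4$, consider the boxes
$$R_i=\{(x,y,v,w):\ |x-i|\le 2/a,\ |y-i|\le 2/b,\ |v|\le3,\ |w|\le3\},\qquad i=0,1.$$
Define $f(x,y,v,w)=(x',y',v',w')$ on $R_0$ by
$$x'=ax,\qquad y'=by,\qquad v'=av/b,\qquad w'=w/b^2,$$
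and on $R_1$ by
$$x'=a(x-1),\qquad y'=b(y-1),\qquad v'=x'\tau+\frac1b\Big(\frac{v^2}{x^2}-w\Big),\qquad w'=\tau^2,$$
where $\tau=1+v/(bx)$.

On $R_1$ we have $|\tau-1|<1/30$. Hence the image point determines $x,y$, then $\tau$ and $v$, and finally $w$. Both branches are embeddings with positive Jacobian, and their images are separated by the coordinate $w'$. By the disc theorem [Pa], $f$ extends to a compactly supported diffeomorphism of $\mathbb R^4$, which we can transfer to a chart of $M$.

Each branch is a skew product over an expanding map in $(x,y)$. For fixed $(x,y)$, it contracts the variables $(v,w)$ in the maximum norm, with Lipschitz constant $a/b$ on $R_0$ and at most $1/10$ on $R_1$. The maximal invariant set $\Lambda$ in $R_0\cup R_1$ is therefore hyperbolic, and each itinerary $\omega\in\{0,1\}^{\mathbb Z}$ belongs to at most one point of $\Lambda$.

Given $\omega$, set
$$x=\sum_{j\ge0}\omega_ja^{-j},\qquad y=\sum_{j\ge0}\omega_jb^{-j},\qquad t=\sum_{j\ge0}\omega_{-1-j}b^{-j}.$$
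The point $(x,y,xt,t^2)$ lies in the interior of $R_{\omega_0}$. Its image is $(x',y',x't',t'^2)$, where $t'=\omega_0+t/b$, and this is the point associated with the shifted sequence. So $\Lambda$ consists of these points, and is a basic set conjugate to the full $2$-shift. (It lies on the Whitney umbrella $v^2=x^2w$.)

Let $u=yt=y\sqrt w$ on $\Lambda$. Then $u\circ f-u$ equals $0$ on $\Lambda\cap R_0$, and equals $y'\tau-yv/x$ on $\Lambda\cap R_1$. It is thus the restriction of some $\varphi\in C^\infty(M)$.

Suppose that $U$ is a $C^1$ extension of $u$. Fix $(x,y)=(a^{-n},b^{-n})$. Then $U(x,y,xt,t^2)=yt$ for $t=0$ and for $t=b^{-j}$, $j\geq 0$. Differentiating at $t=0$ gives
$$\frac{\partial U}{\partial v}(a^{-n},b^{-n},0,0)=(a/b)^n .$$
In particular, $\partial U/\partial v$ vanishes at the origin. If it were $\alpha$-Hölder, we would have $(a/b)^n=O(a^{-\alpha n})$, contrary to $b<a^{1+\alpha}$.

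For general $d_u,d_s$, take the product of both branches with a positive diagonal hyperbolic linear map in the remaining variables, before extending $f$. $\square$

*Proof of Theorem 1.1 (2).* Let $g$ be the automorphism of $\mathbb T^4$ given by two copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In suitable linear coordinates $(s,r)\in\mathbb R^2\times\mathbb R^2$ near $0$, we have $g(s,r)=(\lambda s,r/\lambda)$, where $\lambda>1$. Let $\chi:\mathbb T^4\to[0,1]$ be a $C^\infty$ function with small support, equal to $1$ near $0$. Set
$$\xi=\chi\cdot(|s|^2,|r|^2)+(1-\chi)\cdot(1,1),\qquad \xi'=\xi\circ g .$$
The product $\xi_1\xi_1'$ can vanish only at points of the coordinate neighbourhood where $s=0$, and $\xi_2\xi_2'$ only at points where $r=0$. Hence $\langle\xi,\xi'\rangle>0$ outside $0$.

There is a $C^\infty$ field $B$ of positive definite $2\times2$ matrices on $\mathbb T^4$ such that $B\xi=\xi'$. Indeed, we can take $\operatorname{diag}(\lambda^2,\lambda^{-2})$ near $0$, take
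$$I-\frac{\xi\xi^{\mathsf T}}{|\xi|^2}+\frac{\xi'\xi'^{\mathsf T}}{\langle\xi,\xi'\rangle}$$
outside $0$, and combine the two by a partition of unity.

Choose an integer $k\ge3$ such that $\mu=\lambda^{-k}$ satisfies $\mu\sup\|B\|<1$. Let $\psi(p)=\cos2\pi p_1$, and define
$$f(p,v)=\big(g(p),\ \mu B(p)v+\psi(g(p))\,\xi'(p)\big),\qquad (p,v)\in\mathbb T^4\times\mathbb R^2.$$
The fibre maps are invertible affine contractions, so $f$ extends to a diffeomorphism of $\mathbb T^4\times\mathbb{RP}^2$. The continuous function
$$t=\sum_{j\ge0}\mu^j\,\psi\circ g^{-j}$$
satisfies $t\circ g=\mu t+\psi\circ g$. The graph $\Lambda$ of $t\xi$ is therefore invariant. Since $g$ is a transitive Anosov map and the fibres are contracted, $\Lambda$ is a transitive hyperbolic attractor.

Let $\eta=\chi s_1^k$, and let $u=t\eta$ on $\Lambda$. Then
$$u\circ f-u=t\cdot(\mu\,\eta\circ g-\eta)+(\psi\eta)\circ g .$$
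The factor $\mu\,\eta\circ g-\eta$ vanishes near $p=0$, while $t=\langle v,\xi\rangle/|\xi|^2$ on $\Lambda$ for $p\neq0$. Thus $u\circ f-u$ is smooth.

The function $t$ is not $C^\infty$ on any open set. To see this, restrict it to a stable line of the first factor $\mathbb T^2$, through any given point. In a suitable affine parameter $\tau$ centred at that point, it has the form $\sum\mu^j\cos(\lambda^j\tau+c_j)$. If $\zeta\in C_c^\infty(\mathbb R)$ and $\int\zeta=1$, then
$$\Big|\int\zeta\,t\,e^{-i\lambda^n\tau}\,d\tau\Big|=\tfrac12\lambda^{-kn}+O(\lambda^{-(k+1)n}),$$
because all other frequencies are at distance at least $\lambda^n-\lambda^{n-1}$ from $\lambda^n$. So $\zeta t$ is not $C^\infty$.

Suppose that $u$ has a $C^\infty$ extension $U$. The function $U(p,\tau\xi(p))-\tau\eta(p)$ vanishes on the graph $\tau=t(p)$. By the implicit function theorem and the preceding paragraph, so does its derivative in $\tau$. On the local unstable manifold $\{r=0\}$, this says that
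$$|s|^2\,\frac{\partial U}{\partial v_1}\big(p,t(p)\xi(p)\big)=s_1^k .$$
The restriction of $t$ to $\{r=0\}$ is $C^\infty$, since $g^{-1}$ contracts this plane. Taking Taylor series at $0$, we find that $s_1^2+s_2^2$ divides $s_1^k$, which is false. $\square$

## 3. An interpolation inequality on thick sets

From now on we assume that $\Lambda$ is infinite, since every function on a finite set is smooth. We write $\|h\|_k$ for the $C^k$ norm, and $|T^k_zh|$ for the largest absolute value at $z$ of a derivative of $h$ of order $\le k$. Constants $C,c>0$ are independent of the points of $\Lambda$ and of the function $h$.

**Local coordinates.** We use the stable manifold theorem and the local product structure of $\Lambda$ (see [KH], [Shu]). The manifolds $W^u_z$, $W^s_z$ depend continuously on $z$ in every $C^k$ topology. If $a,b\in\Lambda$ are close, then $W^s_a\cap W^u_b$ is a single point $[a,b]\in\Lambda$. This point depends continuously on $(a,b)$, and lies within $C\,d(a,b)$ of $a$ and $b$.

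Fix an adapted metric and a number $\varepsilon>0$ much smaller than the size of the local manifolds. For $z\in\Lambda$, let $x_z$ be $\varepsilon^{-1}$ times the $E^u_z$-component of $\exp_z^{-1}$, written in an orthonormal basis of $E^u_z$. We extend $x_z$ from a ball of fixed radius to a map $M\to\mathbb R^{d_u}$, with $C^k$ bounds independent of $z$. Define $y_z$ in the same way, using $E^s_z$.

Let $D\subset\mathbb R^{d_u}$ be the closed ball of radius $2$ about $0$. If $w\in\Lambda$ is close enough to $z$, then $x_z$ maps $W^u_w$ diffeomorphically onto a neighbourhood of $D$, and $x_z(w)\in D$. Let $\sigma_{z,w}:D\to W^u_w$ be the inverse. Put
$$\sigma_z=\sigma_{z,z},\qquad S_z=\{x:\ |x|\le1,\ \sigma_z(x)\in\Lambda\},\qquad G_{z,j}=x_z\circ f^{-j}\circ\sigma_{f^jz}.$$

In these coordinates, $f^{-1}$ acts on local unstable manifolds by contractions of some ratio $\theta<1$, with uniformly bounded derivatives. Hence
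$$|D^k(f^{-j}\circ\sigma_{z,w})|\le C_k\theta^j,\qquad k\ge1,\ j\ge0. \tag{3.1}$$
(For $k\ge2$, the chain rule and induction on $k$ give a recursion $M_{j+1}\le\theta M_j+C\theta^{2j}$ for the $k$th derivative.) Moreover, $|G_{z,j}(x)|\le\theta^j|x|$ and $G_{z,j}(S_{f^jz})\subset S_z$. Let $\Theta\ge1/\theta$ be a bound for $\|Df\|$ and $\|Df^{-1}\|$.

We need one more consequence of the chain rule. Let $G:D\to D$ satisfy $\|G\|_N\le C_0s$, where $0<s\le1$, and let $m<N$. Then
$$\|h\circ G\|_N\le C\big(|T^m_0h|+s^{m+1}\|h\|_N\big), \tag{3.2}$$
with $C$ independent of $s$ and $G$. Indeed, a derivative of $h$ of order $i$ occurs multiplied by $i$ derivatives of $G$. For $i\le m$, Taylor's formula bounds it on $G(D)$ by $C(|T_0^mh|+s^{m+1-i}\|h\|_N)$.

In the rest of this section, the slices are $K$-thick. Each statement about unstable slices has a stable counterpart, obtained by replacing $f$ with $f^{-1}$.

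**Lemma 3.1.** *Let $m\ge1$, $N=K+m$ and $\eta>0$. There is a constant $C_\eta$ such that, for all $z\in\Lambda$ and $h\in C^N(D)$,*
$$|T_0^mh|\le\eta\|h\|_N+C_\eta\sup_{S_z}|h| .$$

*Proof.* Otherwise, there are $z_i$, $h_i$ with $\|h_i\|_N=1$, $|T_0^mh_i|\ge\eta$ and $\sup_{S_{z_i}}|h_i|\to0$. Passing to a subsequence, we can assume that $z_i\to z$, that the chosen bases of $E^u_{z_i}$ converge, and that $h_i\to h$ in $C^{N-1}(D)$. Use the limiting basis at $z$.

Every point $w\in\Lambda\cap W^u_z$ near $z$ is the limit of the points $[w,z_i]\in\Lambda\cap W^u_{z_i}$. So $h$ vanishes on $S_z$ near $0$. The derivatives of $h$ of order $<m$ are of class $C^K$. Applying thickness to them in succession, we get $T_0^mh=0$. This contradicts $|T_0^mh_i|\ge\eta$. $\square$

The dynamics converts this qualitative statement into an inequality with a fixed exponent.

**Proposition 3.2.** *There are $K_1$ and $C$ such that, for all $z\in\Lambda$ and $h\in C^{K_1}(D)$,*
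$$|dh(0)|^2\le C\,\|h\|_{K_1}\sup_{S_z}|h| .$$

*Proof.* Choose $m$ with $\theta^m\le\Theta^{-2}$, and let $K_1=K+m$. By (3.1), (3.2) and Lemma 3.1,
$$\|h\circ G_{z,L}\|_{K_1}\le C(\theta^{L(m+1)}+\eta)\|h\|_{K_1}+CC_\eta\sup_{S_z}|h|,$$
where $C$ is independent of $L$ and $\eta$. Fix $L$, and then $\eta$, so that the first coefficient is at most $\theta^{Lm}$. Iterating along the orbit of $z$, we obtain
$$\|h\circ G_{z,n}\|_{K_1}\le\theta^{nm}\|h\|_{K_1}+C\sup_{S_z}|h|,\qquad n=0,L,2L,\dots$$
The inverse of $DG_{z,n}(0)$ has norm at most $\Theta^n$. Therefore,
$$|dh(0)|\le C\big(\Theta^{-n}\|h\|_{K_1}+\Theta^n\sup_{S_z}|h|\big).$$
Since $\sup_{S_z}|h|\le\|h\|_{K_1}$, the result follows by minimizing over $n$. $\square$

**Corollary 3.3.** *For each $m\ge1$, there are $\nu(m)>m$ and $C$ with the following property. Let $z\in\Lambda$, let $W$ be one of $M$, $W^u_z$, $W^s_z$, and let $B(z,r)$ be a ball in $W$ of small radius $r$. Suppose that $\|h\|_{\nu(m)}\le1$ on $B(z,r)$, and that $|h|\le r^{\nu(m)}$ on $\Lambda\cap B(z,r)$. Then $|T^m_zh|\le Cr^m$.*

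*Proof.* Let $w\in\Lambda\cap W$, and let $H$ be a $C^{K_1}$ function on a small ball $B(w,\rho)\subset W$. Multiply $H$ by a cutoff function of scale $\rho$, and apply Proposition 3.2 at $w$. This gives
$$|dH(w)|^2\le C\rho^{-K_1}\|H\|_{K_1}\sup_{\Lambda\cap B(w,\rho)}|H| . \tag{3.3}$$
When $W=M$, we apply the proposition on both $W^u_w$ and $W^s_w$, and use $T_wM=E^u_w\oplus E^s_w$.

Define $t_m=m$, $t_{j-1}=2t_j+K_1$, and $\nu(m)=t_0$. Then $\nu(m)\ge m+K_1$. By (3.3) and induction on $j\le m$, the derivatives of $h$ of order $j$ are bounded by $Cr^{t_j}$ on $\Lambda\cap B(z,2^{-j}r)$. Each $t_j$ is at least $m$. $\square$

## 4. Functions that are smooth along slices

**Separation of variables.** In the following lemma, it is essential that the constant depends only on the dimensions.

**Lemma 4.1.** *Let $A,B$ be sets, and let $V,V'$ be normed spaces of dimension $\le d$, with linear maps $V\to\ell^\infty(A)$ and $V'\to\ell^\infty(B)$, which we write as evaluation. Let $\delta>0$. Suppose that $p_b\in V$ $(b\in B)$ and $q_a\in V'$ $(a\in A)$ have norms $\le1$, and that*
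$$|p_b(a)-q_a(b)|\le\delta\qquad\text{for all }a,b.$$
*Then there is $Q\in V\otimes V'$ such that, for all $a,b$,*
$$|Q(a,b)-p_b(a)|\le C\delta,\qquad\|Q(\cdot,b)\|_V\le C,\qquad\|Q(a,\cdot)\|_{V'}\le C,\qquad\|Q\|\le C/\delta.$$
*Here $\|Q\|$ is the norm of $Q$ as a bilinear form on the dual spaces, and $C$ depends only on $d$.*

*Proof.* Embed $V$ in $\ell^\infty(A)\oplus V$, with the maximum norm, by $p\mapsto(p|_A,\delta p)$. There is a projection onto the image of norm $\le d$, by Auerbach's lemma and the Hahn–Banach theorem. Identifying the image with $V$, write this projection as $(\phi,v)\mapsto R\phi+Ev$. Then $p=Rp+\delta Ep$ for $p\in V$, and therefore
$$\sup_A|R\phi|\le d\|\phi\|_\infty,\qquad\|R\phi\|_V\le d\|\phi\|_\infty/\delta,$$
$$\sup_A|p-Rp|\le d\delta\|p\|_V,\qquad\|Rp\|_V\le(1+d)\|p\|_V .$$
Define $R':\ell^\infty(B)\to V'$ in the same way. The function $P(a,b)=p_b(a)$ belongs to the algebraic tensor product $\ell^\infty(A)\otimes\ell^\infty(B)$. Set $Q=(R\otimes R')P$. Then $\|Q\|\le d(1+d)/\delta$.

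Fix $b$. The functional $\psi\mapsto(R'\psi)(b)$ has norm $\le d$. Applied to the $V$-valued function $b'\mapsto p_{b'}$, it gives an element $\tilde p_b\in V$ of norm $\le d$, and $Q(\cdot,b)=R\tilde p_b$. Hence $\|Q(\cdot,b)\|_V\le C$, and
$$Q(a,b)=\tilde p_b(a)+O(\delta)=(R'q_a)(b)+O(\delta)=q_a(b)+O(\delta).$$

Now fix $a$. The functional $\phi\mapsto(R\phi)(a)$, applied to $a'\mapsto q_{a'}$, gives $\tilde q_a\in V'$ of norm $\le d$. We have $Q(a,\cdot)=R'(\tilde q_a+\psi)$, where $\|\psi\|_\infty\le d\delta$. So $\|Q(a,\cdot)\|_{V'}\le d(1+d)+d^2$. $\square$

**Cross coordinates.** Fix $z\in\Lambda$, and write $z_n=f^nz$. All constants below are independent of $z$. Set
$$X_n=x_{z_n}\circ f^n,\qquad Y_n=y_{z_{-n}}\circ f^{-n},\qquad A_n=f^{-n}\big(\sigma_{z_n}(S_{z_n})\big)\subset W^u_z .$$
Define $B_n\subset W^s_z$ symmetrically, and let $\Lambda_n=[A_n,B_n]$. These sets decrease with $n$. Writing a point $w$ near $z$ as $[[w,z],[z,w]]$, we see that
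$$\Lambda\cap B(z,c\Theta^{-n})\subset\Lambda_n. \tag{4.1}$$
Since $X_n(A_{n+L})=G_{z_n,L}(S_{z_{n+L}})$, we also have
$$S_{z_n}\cap\{|x|\le c\Theta^{-L}\}\ \subset\ X_n(A_{n+L})\ \subset\ \{|x|\le\theta^L\}. \tag{4.2}$$

In the coordinates $(X_n,Y_n)$, the set $\Lambda_n$ is nearly a product. Indeed, if $a\in A_n$ and $b\in B_n$, then $[a,b]\in W^s_a\cap W^u_b$, so that
$$X_n[a,b]=X_n(a)+O(\theta^n),\qquad Y_n[a,b]=Y_n(b)+O(\theta^n). \tag{4.3}$$

For large $n$ and $b\in B_n$, the point $f^nb$ is close to $z_n$, and we can define
$$\gamma_{n,b}=f^{-n}\circ\sigma_{z_n,f^nb}:\ D\to W^u_b .$$
The points $f^ja$, $f^jb$ stay within $O(\varepsilon)$ of $z_j$ for $0\le j\le n$, so $f^n[a,b]=[f^na,f^nb]$. Together with (4.3), this shows that $\gamma_{n,b}\circ X_n$ is the identity on $[A_n,b]$. For $n\ge L$ and $b\in B_{n+L}$, (3.1) gives
$$\|Y_n\circ\gamma_{n,b}-Y_n(b)\|_N\le C_N\theta^{2n},\qquad\|X_n\circ\gamma_{n+L,b}\|_N\le C_N\theta^L. \tag{4.4}$$

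**Definition 4.2.** Given $N$, we say that a function $e$ on $\Lambda$ has *size $\le\eta$ at level $n$* if:

(1) for each $b\in B_n$, there is $F_b\in C^N(D)$ such that $\|F_b\|_N\le\eta$ and $e=F_b\circ X_n$ on $[A_n,b]$;

(2) the symmetric condition holds on each set $[a,B_n]$, $a\in A_n$, with $Y_n$ in place of $X_n$.

In particular, $|e|\le\eta$ on $\Lambda_n$.

**Lemma 4.3.** *Suppose that $\Lambda$ is thick. For each $m$, there are $N,L,n_0,C$ with the following property. If $n\ge n_0$ and $e$ has size $\le\eta$ at level $n$, then there is a polynomial $Q$ of degree $<2N$, with coefficients bounded by $C\eta$, such that $e-Q(X_n,Y_n)$ has size $\le\theta^{Lm}\eta$ at level $n+L$.*

*Proof.* We can assume that $\eta=1$. Let $\nu=\nu(m+1)$ be given by Corollary 3.3. Fix $N\ge\nu$ such that $\theta^N\le\Theta^{-\nu}$. Let $L$ be large, and let $n\ge n_0:=LN$. Until $L$ is fixed at the end of the proof, all constants are independent of $L$ and $n$.

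For $b\in B_{n+L}$, let $p_b$ be the Taylor polynomial of $F_b$ at $0$, of degree $N-1$. Define $q_a$, for $a\in A_{n+L}$, symmetrically. By (4.2) and (4.3),
$$p_b(X_n(a))=e[a,b]+O(\theta^{LN})=q_a(Y_n(b))+O(\theta^{LN}).$$
Apply Lemma 4.1 to the spaces of polynomials of degree $<N$, normed by their coefficients and evaluated on $X_n(A_{n+L})$ and $Y_n(B_{n+L})$. We obtain a polynomial $Q(x,y)$ with coefficients $O(\theta^{-LN})$, such that
$$Q(X_n(a),Y_n(b))=p_b(X_n(a))+O(\theta^{LN}).$$
Moreover, the polynomials $Q(\cdot,Y_n(b))$ and $Q(X_n(a),\cdot)$ have coefficients $O(1)$.

Fix $b\in B_{n+L}$. On $[A_n,b]$ we have $e-Q(X_n,Y_n)=h\circ X_n$, where
$$h(x)=F_b(x)-Q\big(x,Y_n(\gamma_{n,b}(x))\big).$$
By (4.4), the $C^N$ distance from $h$ to $F_b-Q(\cdot,Y_n(b))$ is at most $C\theta^{2n-LN}\le C\theta^{LN}$. Consequently,
$$\|h\|_N\le C,\qquad |h|\le C\theta^{LN}\le C\Theta^{-L\nu}\quad\text{on }X_n(A_{n+L}).$$
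In view of (4.2), Corollary 3.3 applies on $W^u_{z_n}$, with $r$ a constant multiple of $\Theta^{-L}$. It gives
$$|T_0^mh|\le C\Theta^{-L(m+1)}\le C\theta^{L(m+1)} .$$

Let $G=X_n\circ\gamma_{n+L,b}$. By (4.4), $G$ maps $D$ into $D$ when $L$ is large. On $[A_{n+L},b]$,
$$e-Q(X_n,Y_n)=(h\circ G)\circ X_{n+L},$$
and $\|h\circ G\|_N\le C\theta^{L(m+1)}$, by (3.2) and (4.4). The same argument applies on each set $[a,B_{n+L}]$. It remains to fix $L$ so large that $C\theta^L\le1$. The coefficients of $Q$ are then bounded by a constant. $\square$

**Proposition 4.4.** *Suppose that $\Lambda$ is thick and that $u$ is smooth along slices. For each $k$, there are a constant $C$ and functions $U_z\in C^k(M)$, $z\in\Lambda$, such that*
$$\|U_z\|_k\le C,\qquad|u(w)-U_z(w)|\le C\,d(z,w)^k\quad\text{for all }w\in\Lambda .$$

*Proof.* By the chain rule, there is $\Theta_k\geq 1$, depending only on $f$ and $k$, such that $\|X_n\|_k+\|Y_n\|_k\le C\Theta_k^n$ on $M$. Choose $m$ with $\theta^m\Theta_k^k<1$ and $\theta^m\le\Theta^{-k}$. Take $N,L,n_0$ from Lemma 4.3, and set $n_i=n_0+iL$.

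By hypothesis, $e_0=u$ has size $\le C$ at level $n_0$. Lemma 4.3 produces polynomials $Q_i$ and functions
$$e_{i+1}=e_i-Q_i(X_{n_i},Y_{n_i}),$$
such that the size of $e_i$ at level $n_i$ and the coefficients of $Q_i$ are at most $C\theta^{mn_i}$. The maps $X_n$, $Y_n$ are uniformly bounded on $M$, so
$$\|Q_i(X_{n_i},Y_{n_i})\|_0\le C\theta^{mn_i},\qquad\|Q_i(X_{n_i},Y_{n_i})\|_k\le C(\theta^m\Theta_k^k)^{n_i}.$$
Hence $U_z=\sum_iQ_i(X_{n_i},Y_{n_i})$ converges in $C^k(M)$, with a bound independent of $z$. On $\Lambda_{n_i}$, we have
$$|u-U_z|\le|e_i|+\sum_{j\ge i}|Q_j(X_{n_j},Y_{n_j})|\le C\Theta^{-kn_i}.$$
Since $u$ is bounded, the assertion follows from (4.1). $\square$

*Proof of Theorem 1.4.* Let $m\ge1$, and apply Proposition 4.4 with $k=\nu(m)$. If $z,w\in\Lambda$ and $r=d(z,w)$ is small, then $|U_z-U_w|\le Cr^k$ on $\Lambda\cap B(z,r)$. By Corollary 3.3, with $W=M$,
$$|T_z^m(U_z-U_w)|\le Cr^m .$$
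In local coordinates, let $P_z$ be the Taylor polynomial of $U_z$ at $z$, of degree $m-1$. By Taylor's formula for $U_w$,
$$|D^\beta(P_z-P_w)(z)|\le Cr^{m-|\beta|},\qquad|\beta|\le m-1 .$$
Thus $(P_z)$ is a Whitney field of class $C^{m-1}$ on $\Lambda$, and $P_z(z)=u(z)$.

These fields are compatible as $m$ varies. Indeed, let $U_z'$ be given by Proposition 4.4 for some $k'\ge k$. Then $|U_z-U'_z|\le Cr^k$ on $\Lambda\cap B(z,r)$, for all small $r$. Letting $r\to0$ in Corollary 3.3, we get $T^m_zU_z=T^m_zU_z'$.

We have therefore constructed a Whitney field of class $C^\infty$. By Whitney's extension theorem [W] and a partition of unity, $u$ extends to an element of $C^\infty(M)$. $\square$

*Proof of Corollary 1.5.* Let $w\in\Lambda\cap W^u_z$. By (1.1) and the uniform continuity of $u$,
$$u(w)=u(z)+\sum_{j\ge1}\big(\varphi(f^{-j}w)-\varphi(f^{-j}z)\big). \tag{4.5}$$
The estimate (3.1) holds on the whole of $W^u_z$, with the same proof. So the series converges there in every $C^k$ norm, uniformly in $z$. The stable case is symmetric. Hence $u$ is smooth along slices, and Theorem 1.4 applies. $\square$

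## 5. Thickness is generic

Thickness can be checked at a single periodic point, and the criterion also yields stability under perturbation.

**Proposition 5.1.** *Let $p\in\Lambda$ have period $\ell$. Suppose that $f^{-\ell}$ is linear in a $C^\infty$ chart of $W^u_p$ centred at $p$. Suppose also that, in this chart, no nonzero polynomial vanishes on $\Lambda\cap W^u_p$ near $p$. Then there is $K$ such that the unstable slices of $\Lambda_g$ are $K$-thick, for all $g$ sufficiently $C^\infty$-close to $f$.*

*Proof.* Let $A$ be the linear map that represents $f^{-\ell}$. Choose a Euclidean norm with $\|A\|<1$. Set $\beta=\frac13\|A^{-1}\|^{-1}$, and choose $K\ge2$ such that $\|A\|^K<\beta$. Extend the chart to a $C^\infty$ map $x$ from a neighbourhood of $p$ in $M$ to $\mathbb R^{d_u}$. Let $D_0$ be a small closed ball about $0$.

Suppose that the conclusion fails for a sequence $f_i\to f$, possibly constant. Let $p_i$ be the continuation of $p$. Fix a large $i$. There is a $C^K$ function $h$, on an open part of an unstable manifold of $f_i$, that vanishes on $\Lambda_{f_i}$ there and has $dh(w)\neq0$ at some $w\in\Lambda_{f_i}$.

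The stable manifolds of the orbit of $p_i$ meet $\Lambda_{f_i}$ in a dense set. By local product structure, they meet every unstable slice in a dense set. After moving $w$ slightly and applying an iterate of $f_i$, we can thus assume that $w_n=f_i^{n\ell}w\to p_i$.

For large $n$, use $x-x(w_n)$ as a coordinate on the local unstable manifold of $w_n$. The function $h_n=h\circ f_i^{-n\ell}$ is then defined on $D_0$ and vanishes on the slice. We have $h_{n+1}=h_n\circ G_n$, where $G_n:D_0\to D_0$ represents $f_i^{-\ell}$ and fixes $0$. Unstable manifolds depend continuously on the point and on the map. So there are numbers $\epsilon_i>0$, tending to $0$, such that $\|G_n-A\|_K\le\epsilon_i$ for all large $n$.

Set $a_n=|T_0^{K-1}h_n|$ and $b_n=\sup_{D_0}\|D^Kh_n\|$, the latter in the norm of multilinear forms. The chain rule and Taylor's formula give
$$b_{n+1}\le(\|A\|^K+C\epsilon_i)\,b_n+C\epsilon_i\,a_n,$$
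with $C$ independent of $i$ and $n$. On the other hand, $|dh_{n+1}(0)|\ge2\beta|dh_n(0)|$, so that $a_n\ge c_i(2\beta)^n$, where $c_i>0$.

If $a_n\le\epsilon_i^{-1/2}b_n$ held for all large $n$, we would have $b_{n+1}\le\beta b_n$, since $i$ is large. This would give $a_n=O(\beta^n)$, which is impossible. Hence $b_n<\epsilon_i^{1/2}a_n$ for arbitrarily large $n$.

For each $i$, choose such an $n=n(i)$, so large that $w_{n(i)}\to p$ as $i\to\infty$. A subsequence of the functions $h_{n(i)}/a_{n(i)}$ converges uniformly on $D_0$ to a nonzero polynomial $P$ of degree $<K$.

Let $q\in\Lambda\cap W^u_p$ be close to $p$, and let $q_i\in\Lambda_{f_i}$ be its continuation. The points $[q_i,w_{n(i)}]$ lie in the slices on which the functions $h_{n(i)}$ vanish, and they converge to $q$. So $P(x(q))=0$, contrary to the hypothesis. $\square$

*Proof of Theorem 1.2.* It is enough to show that the hypothesis of Proposition 5.1 holds on a dense subset of $\mathcal U$. The unstable slices are then thick on an open dense set. By symmetry, so are the stable slices, and Corollary 1.5 applies on the intersection of the two sets.

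Let $g\in\mathcal U$, and let $p\in\Lambda_g$ have period $\ell$. After a small perturbation near $p$, we can assume that the complex eigenvalues of $Dg^\ell(p)$ are multiplicatively independent. (The matrices for which this fails lie in countably many proper algebraic sets.) In particular, the eigenvalues are distinct and nonresonant. By Sternberg's theorem on nonresonant contractions [St], $g^{-\ell}$ is a linear map $A$ in a $C^\infty$ chart of $W^u_p$. Let $\lambda_1,\dots,\lambda_{d_u}$ be the eigenvalues of $A$.

Since $\Lambda_g$ is infinite, it contains a homoclinic point $q\ne p$ of $p$ in this chart. Choose a ball about $q$ whose closure misses the orbit of $p$ and all other points of the orbit of $q$. Take $q'\in W^u_p$ very close to $q$, with all its coordinates nonzero in a complex eigenbasis of $A$. Let $\kappa$ be a diffeomorphism supported in the ball and $C^\infty$-close to the identity, such that $\kappa(q')=q$.

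The map $\tilde g=g\circ\kappa$ agrees with $g$ near the orbit of $p$. The backward $\tilde g$-orbit of $q'$ is its backward $g$-orbit, and its forward orbit is $g(q),g^2(q),\dots$. The whole orbit stays near $\Lambda_g$, so $q'\in\Lambda_{\tilde g}$. The unstable slice of $p$ thus contains all the points $A^jq'$, $j\ge1$.

Suppose that a polynomial vanishes at these points for all large $j$. Writing it in the eigenbasis, with coefficients $c_\gamma$, we have
$$\sum_\gamma c_\gamma\,(q')^\gamma\,(\lambda^\gamma)^j=0\qquad\text{for all large }j.$$
The numbers $\lambda^\gamma$ are distinct and nonzero, so all $c_\gamma=0$. Hence $\tilde g$ satisfies the hypothesis of Proposition 5.1. $\square$

**Final Remarks 5.2.** (1) On any basic set, a continuous solution of (1.1) with $\varphi\in C^\infty(M)$ has a $C^1$ extension, so Theorem 1.1 (1) is sharp in this respect. Indeed, differentiating (4.5) and its stable counterpart gives a continuous field of covectors $\omega_z$ on $E^u_z\oplus E^s_z$. Passing from $z$ to $w$ through $[z,w]$, we get
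$$u(w)-u(z)=\omega_z(w-z)+o(|w-z|)$$
uniformly, in local coordinates. Whitney's theorem then applies.

(2) Theorem 1.4 does not involve the cohomological equation. For example, a conjugacy defined on a thick basic set extends to a $C^\infty$ map near that set as soon as it is smooth along slices. Both families of slices must be assumed thick: in Theorem 1.1 (2), the unstable slices are entire local manifolds.

(3) Our counterexamples have stable and unstable dimensions at least two. The following case remains open. A positive answer would show that dimension four is the smallest in which smoothness can fail.

**Question.** Does the conclusion of Corollary 1.5 hold without thickness when $\dim E^u=1$ or $\dim E^s=1$?
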